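\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Disc}{\operatorname{Disc}}

\begin{document}
\title[Multiple roots of the spectral polynomial]{Multiple roots of the spectral polynomial of the Treibich--Verdier potential on rectangular tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectral polynomial of an arbitrary Treibich--Verdier potential on a rectangular torus. We prove that it has at most one multiple root, and that such a root is real and at most triple. A triple root does occur, which disproves the conjecture of Chen, Fu and Lin that the discriminant has only simple zeros. We also find all potentials whose spectral polynomial has distinct roots on every rectangular torus, and the exact range of the number of non-real roots. The proofs use an inner function built from the monodromy and the maximum principle.
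\end{abstract}
\maketitle

\section{Introduction}

For $\tau$ in the upper half-plane $\mathbb H$, put $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau)$. Let $\wp$ be the Weierstrass function of the torus $E_\tau=\C/(\Z+\Z\tau)$, and let $e_k=\wp(\omega_k/2)$. Given $\mathbf l=(l_0,l_1,l_2,l_3)\in\Z_{\ge0}^4\setminus\{0\}$, we consider
\begin{equation}\label{ode}
H\psi:=-\psi''+q\psi=E\psi,\qquad q(z)=\sum_{k=0}^3l_k(l_k+1)\wp\big(z+\tfrac{\omega_k}2\big).
\end{equation}
Treibich and Verdier \cite{TV} showed that $q$ is a finite-gap potential. Its spectral curve is $w^2=Q(E)$, where $Q=Q^{\mathbf l}(\cdot|\tau)$ is the monic \emph{spectral polynomial}. The finite singular points of this curve correspond to the multiple roots of $Q$.

If the torus is rectangular, that is, $\tau=ib$ with $b>0$, then $Q$ has real coefficients. For the Lam\'e potential its roots are classically known to be real and distinct. Chen, Kuo, Lin and Takemura extended this as follows.

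\medskip\noindent\textbf{Theorem A.} \cite{CKLT} \emph{Let $\tau\in i\R_{>0}$. The roots of $Q$ are real and distinct in each of the following cases:}
\begin{itemize}
\item[(i)] $l_3=0$, $l_0\ge l_1+l_2-1$;
\item[(ii)] $l_0+l_3+1=l_1+l_2$, $l_2+l_3>l_0+l_1$, $l_1+l_3>l_0+l_2$;
\item[(iii)] $l_0+l_3=l_1+l_2+1$, $l_0+l_1>l_2+l_3$, $l_0+l_2>l_1+l_3$.
\end{itemize}
\medskip

The shift $z\mapsto z+\frac12$ preserves $Q$ and exchanges the pairs $\{l_0,l_3\}$ and $\{l_1,l_2\}$. So we assume from now on, without loss of generality, that
\[
d:=l_0+l_3-l_1-l_2\ge0 .
\]
The exact scope of Theorem A was found by Chen and Lin, using \cite{EG}, and by Chen, Fu and Lin.

\medskip\noindent\textbf{Theorem B.} \cite{CL1,CFL} \emph{If $d\le1$ or $l_0l_3=0$, then the roots of $Q$ are real and distinct for every $\tau\in i\R_{>0}$. Otherwise $Q$ has non-real roots for every $\tau\in i\R_{>0}$.}
\medskip

Theorem B decides when the roots are real. It leaves open whether they are distinct when some of them are not real.

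\medskip\noindent\textbf{(Q)}: \emph{For arbitrary $\mathbf l$ and $\tau\in i\R_{>0}$, which multiple roots can $Q$ have?}
\medskip

Let $\Disc(\tau)$ be the discriminant of $Q(\cdot|\tau)$. Chen, Fu and Lin \cite[Section 1.1]{CFL} conjectured that \emph{all zeros of $\Disc$ in $\mathbb H$ are simple}. This would allow one double root and nothing more. Our first two results answer (Q), with no condition on $\mathbf l$.

\begin{theorem}\label{thm1}
Let $\tau\in i\R_{>0}$. Then $Q^{\mathbf l}(\cdot|\tau)$ has at most one multiple root. Such a root is real, its multiplicity $m$ is at most $3$, and $\Disc$ vanishes at $\tau$ to order exactly $m-1$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\mathbf l=(3,0,1,2)$, and let $\tau\in i\R_{>0}$ be determined by $\frac{e_3-e_2}{e_1-e_2}=\frac14$, so that $(e_1,e_2,e_3)=(7c,-5c,-2c)$ with $c>0$. Then
\[
(E+25c)^3(E-23c)\quad\text{divides}\quad Q^{\mathbf l}(E|\tau).
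\]
Hence $\Disc$ has a double zero, and the conjecture of Chen, Fu and Lin is false.
\end{theorem}

Thus, whatever its genus, the spectral curve of a rectangular torus is smooth, or has one node, or has one ordinary cusp. All three cases occur.

Next we let $b$ vary. Let $N(b)$ be the number of pairs of non-real roots of $Q(\cdot|ib)$. Put $M=\min\{l_0,l_3,\lfloor d/2\rfloor\}$. If $d=2M$ and $M$ is odd, set
\begin{equation}\label{rhonu}
\rho=\tfrac{M-1}2,\qquad \nu=\rho+1+\min\{l_0-M,\,l_1,\,l_2,\,l_3-M\}.
\end{equation}
In all other cases set $\rho=\nu=\lceil M/2\rceil$. Note that $\rho=0$ if and only if $d\le2$ or $l_0l_3=0$.

\begin{theorem}\label{thm3}
The roots of $Q^{\mathbf l}(\cdot|ib)$ are distinct for every $b>0$ if and only if $d\le2$ or $l_0l_3=0$. The values taken by $N$ are exactly $\nu,\nu+1,\dots,\nu+\rho$.

More precisely, if $\rho\ge1$, there are $b_1>\dots>b_{2\rho}>0$ such that:
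\begin{itemize}
\item[(1)] $Q(\cdot|ib_n)$ has a double root for each $n$;
\item[(2)] for $b>b_1$ and for $b<b_{2\rho}$, the roots are distinct and $N(b)=\nu$;
\item[(3)] on $(b_{n+1},b_n)$, $N(b)$ equals $N_n:=\nu+\min\{n,2\rho-n\}$ or $N_n-1$, and it equals $N_n$ near both endpoints.
\end{itemize}
\end{theorem}

The value $N_n-1$ in (3) can occur on an open set; see Remark \ref{rem}. We do not determine exactly where it occurs, nor all $\mathbf l$ that admit a triple root. We also do not know whether the bounds of Theorem \ref{thm1} on the number and multiplicity of multiple roots hold off the imaginary axis.

In place of the Sturm sequences of \cite{CKLT} we use a Hermite--Biehler function. It reduces the problem to two equations $f_0=1$ and $f_3=1$, where $f_0,f_3$ are meromorphic with only real zeros and poles. We sort the solutions by the value of $\arg f_i$, in the spirit of the comb mappings of \cite{MO}. Three further ingredients come from earlier work. The first is the universal law of Chen and Lin \cite{CL2}. The second is the trigonometric limit, used for these potentials in \cite{Tak1,Tak5,CFL}. The third is Lemma \ref{trans}(ii), a signed version for \eqref{ode} of Faltings' transversality theorem \cite{Fa}. We prove it directly, using single-valued solutions of the kind studied in \cite{EFK}.

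Sections 2--5 develop the tools. Theorems \ref{thm1} and \ref{thm3} are proved in Section 6. Theorem \ref{thm2} is a short computation, given in Section 7.

\section{The monodromy and an inner function}

All solutions of \eqref{ode} are meromorphic. The shifts $S_j\psi=\psi(\cdot+\omega_j)$, $j=1,2$, act on the solution space and commute. Their traces $\Delta_j$ are holomorphic in $(\tau,E)$ and of order $\frac12$ in $E$. We use three known facts, valid for all $\tau\in\mathbb H$.

\smallskip\noindent\textbf{(K1)} \emph{There are entire functions $D_1,D_2$ of $E$ with no common zero such that}
\begin{equation}\label{pell}
\Delta_j^2-4=QD_j^2,\qquad j=1,2.
\end{equation}
Indeed, by \cite[Lemmas 3.1 and 3.2]{CL1} (see also \cite{Tak1}), the symmetric square of \eqref{ode} has an elliptic solution $\Phi$ that is polynomial in $E$ and non-trivial for every $E$. Then $P=\Phi\partial_z-\frac12\Phi'$ is a non-zero traceless operator on solutions which commutes with $S_j$, and $P^2=Q$ after normalization. So $2S_j=\Delta_j+D_jP$. By the same lemmas, $S_1$ and $S_2$ are never both scalar.

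\smallskip\noindent\textbf{(K2)} (\cite{Tak1,Tak5}; see \cite[Section 3]{CKLT}.) \emph{Choose $\gamma_k\in\{-l_k,l_k+1\}$ so that $n=1-\frac12\sum\gamma_k$ is a positive integer. Then $H$ preserves the space of functions $p(\wp)\prod_{k=1}^3(\wp-e_k)^{\gamma_k/2}$, where $p$ is a polynomial of degree less than $n$. The polynomial $Q$ is the product of the characteristic polynomials of $H$ on all these spaces.} At a root of such a factor, $\Delta_j=2(-1)^{\gamma_0+\gamma_j}$.

\smallskip\noindent\textbf{(K3)} Put $\epsilon=(-1)^{l_0+l_3}$. Where $Q\ne0$, there is a basis of solutions $\psi_\pm$ with $\psi_-(z)=\psi_+(-z)$, $S_1\psi_\pm=e^{\pm p_1}\psi_\pm$ and $S_2\psi_\pm=\epsilon e^{\pm p_2}\psi_\pm$. The universal law of \cite{CL2} reads
\begin{equation}\label{univ}
dp_1\wedge dp_2=\tfrac12\,d\tau\wedge dE .
\end{equation}

Set $x=\Delta_1$ and $y=\epsilon\Delta_2$. A root of $Q$ has \emph{type} $0,1,2,3$ if $(x,y)$ equals $(2,2)$, $(-2,2)$, $(2,-2)$, $(-2,-2)$ respectively. Let $\mu_i$ be the number of roots of type $i$, counted with multiplicity.

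Write $a_k=l_k+\frac12$ and $\gamma_k=\frac12-\sigma_ka_k$ with $\sigma_k=\pm1$. The degree in (K2) is $\frac12\sum\sigma_ka_k$, and the type is $0$ or $3$ exactly when $\sigma_0=\sigma_3$. Let $(A,A')=(a_1+a_2,|a_1-a_2|)$ for even $d$, and exchange $A,A'$ for odd $d$. Then
\[
\{\mu_0,\mu_3\}=\{\tfrac12(a_0+a_3\pm A)\},\qquad \{\mu_1,\mu_2\}=\{\tfrac12|a_0-a_3\pm A'|\}.
\]
Define $L$ by $\mu_0+\mu_3-\mu_1-\mu_2=2L+1$, and let $\mu_*=\min\{\mu_0,\mu_3\}$. We get
\begin{equation}\label{Lmu}
\begin{aligned}
&L=\min\{l_0,l_3,\tfrac d2+l_1,\tfrac d2+l_2\},&&\mu_*=\tfrac d2&&(d\text{ even}),\\
&L=\min\{l_0,l_3,\tfrac{d-1}2\},&&\mu_*>L&&(d\text{ odd}).
\end{aligned}
\end{equation}
In particular $L\ge0$ and $M=\min\{L,\mu_*\}$.

For $k=0,3$, let $\psi_k$ be the solution with leading term $(z-\frac{\omega_k}2)^{l_k+1}$. Let $W$ be the Wronskian of $\psi_0,\psi_3$, and $W^*$ that of $\psi_0,S_2\psi_3$. Both are holomorphic in $(\tau,E)$ and of order at most $\frac12$ in $E$. Define
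\[
Y=\epsilon\frac{W^*}{W},\qquad R=\frac{1-Y}{1+Y},\qquad f_0=\frac{x+2}{y+2},\qquad f_3=\frac{x-2}{y-2}.
\]
By parity, $\psi_0$ and $\psi_3$ are proportional to $\psi_++\sigma\psi_-$ and $\psi_++\sigma e^{p_1+p_2}\psi_-$, where $\sigma=(-1)^{l_0+1}$. With $\xi_j=\tanh\frac{p_j}2$ this gives
\begin{equation}\label{YR}
Y=\frac{e^{p_1}-e^{p_2}}{e^{p_1+p_2}-1}=\frac{\xi_1-\xi_2}{\xi_1+\xi_2},\qquad R=\frac{\xi_2}{\xi_1},\qquad R^2=\frac{f_0}{f_3}.
\end{equation}
Since $f_0f_3=D_1^2/D_2^2$, we can write
\begin{equation}\label{G}
f_0=GR,\qquad f_3=G/R,\qquad G=\pm D_1/D_2 .
\end{equation}
Solving for $x$ and $y$ yields
\begin{equation}\label{xy}
\begin{aligned}
x-2&=\tfrac{(1+Y)^2}{Y}(f_0-1),& y-2&=\tfrac{(1-Y)^2}{Y}(1-f_0^{-1}),\\
x+2&=\tfrac{(1-Y)^2}{Y}(f_3-1),& y+2&=\tfrac{(1+Y)^2}{Y}(1-f_3^{-1}).
\end{aligned}
\end{equation}

From now on $\tau=ib$, except where we perturb $\tau$. Then $x$ and $y$ are real on $\R$, and $W^*(E)=\overline{W(\bar E)}$. We write $\C^+$ for the upper half of the $E$-plane.

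\begin{lemma}\label{HB}
$W(E)\ne0$ whenever $\im E\ge0$.
\end{lemma}

\begin{proof}
Otherwise one solution $\psi$ vanishes to order $l_0+1$ at $0$ and to order $l_3+1$ at $\frac{\omega_3}2$. Each side of the rectangle with corners $\frac{\omega_k}2$ has one of these two points as an endpoint. Let $t$ be the distance from it. As $q$ is real on the sides,
\[
\im(\bar\psi\,\partial_t\psi)=\mp\im E\int_0^t|\psi|^2,
\]
with the upper sign on horizontal sides and the lower sign on vertical ones. In the counterclockwise direction, $t$ increases on horizontal sides and decreases on vertical ones. So $d\arg\psi\le0$ along all four sides, away from the zeros of $\psi$.

By the argument principle, the integral of $d\arg\psi$ over the sides is $2\pi$ times the number of interior zeros, plus $\pi$ times the number of zeros on the open sides, plus $\frac\pi2$ times the sum of the orders at the corners. The last sum is at least $d+2>0$, a contradiction.
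\end{proof}

By Hadamard's theorem, $Y$ is therefore a meromorphic Blaschke product for $\C^+$, up to a unimodular constant. It is not constant: by \eqref{pell} and \eqref{YR}, $R$ has a pole at all but finitely many zeros of $x-2$. Hence
\[
|Y|<1\ \text{ and }\ \re R>0\ \text{ in }\C^+,\qquad Y=e^{2i\phi}\ \text{ with }\ \phi'>0\ \text{ on }\R .
\]
The zeros and poles of $R$, that is, the points where $Y=\pm1$, are real and simple. We call them \emph{marked points}.

\begin{lemma}\label{marked}
\begin{itemize}
\item[(i)] The marked points are the zeros of $D_1$, the zeros of $D_2$ and the roots of types $1$ and $2$. All of these are simple and pairwise different. We have $Y=-1$ at roots of type $2$, at zeros of $D_1$ with $x=2$ and at zeros of $D_2$ with $y=-2$. At the others $Y=1$.
\item[(ii)] For $i=0,3$, the zeros of $f_i-1$ consist, with multiplicities, of the roots of type $i$ together with the zeros and poles of $Y$.
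\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{pell} and \eqref{YR}, $|\ord R|$ equals $\ord Q+\ord D_1+\ord D_2$ at a root of type $1$ or $2$, and $\ord D_1+\ord D_2$ at any other point. The same formulas give the sign of $\ord R$. This proves (i).

The multiplicity of a point as a root of type $0$ is $\min\{\ord(x-2),\ord(y-2)\}$. Where $f_0\ne0,\infty$, this equals $\ord(f_0-1)-|\ord Y|$ by \eqref{xy}. The zeros and poles of $f_0$ are marked points by \eqref{G}, and they are not roots of type $0$. This proves (ii) for $i=0$, and the case $i=3$ is the same.
\end{proof}

\section{Transversality at real monodromy}

A prime on $f_i$, $Y$ or $p_j$ denotes $\partial_E$.

\begin{lemma}\label{trans}
Let $i\in\{0,3\}$ and $\im E_0\ge0$. Suppose that $f_i$ and $Y$ are finite and non-zero at $E_0$.
\begin{itemize}
\item[(i)] Both are holomorphic in $(\tau,E)$ near $(ib,E_0)$, and
\[
d\log f_i\wedge d\log Y=-\tfrac12\,d\tau\wedge dE .
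\]
\item[(ii)] If $f_i(E_0)$ and $Y(E_0)$ are real, then $J:=\im\big((f_i'/f_i)\,\overline{Y'/Y}\big)>0$ at $E_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Lemma \ref{HB} gives the holomorphy of $Y$. If the denominator of $f_i$ vanishes at $E_0$, then so does its numerator. In that case the other one of $f_0,f_3$ is holomorphic and equal to $1$ there, so $R\ne0,\infty$, and we use $f_0=R^2f_3$. Next,
\begin{equation}\label{matrix}
d\log f_0=\xi_1dp_1-\xi_2dp_2,\qquad
d\log Y=\frac{\xi_2(1-\xi_1^2)dp_1-\xi_1(1-\xi_2^2)dp_2}{\xi_1^2-\xi_2^2}.
\end{equation}
The coefficient matrix has determinant $-1$. So (i) follows from \eqref{univ}, since $f_0/f_3$ is a function of $Y$.

(ii) By (i), $(f_i,Y)$ are local coordinates. Hence $(ib,E_0)$ is a limit of points $(\tau,E)$ at which $f_0,f_3,Y$ are real, $Y\ne\pm1$ and $f_0,f_3\ne1$. It suffices to bound $J$ from below by a positive constant at such points. There $J$ does not depend on $i$, and $x\in\R\setminus\{\pm2\}$ by \eqref{xy}. So $Q\ne0$, and $\xi_1,\xi_2$ are both real or both purely imaginary. The multipliers $e^{p_j}$ are then real or unimodular, respectively. In these two cases put
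\[
\chi=\im(\psi_+\overline{\psi_-}),\qquad\text{respectively}\qquad \chi=\tfrac12(|\psi_+|^2-|\psi_-|^2).
\]
By \eqref{matrix}, $J=\pm\im(\overline{p_1'}\,p_2')$, with the upper sign in the first case.

The function $\chi$ is doubly periodic. It is also bounded. Indeed, let $\psi_+=\psi_e+\psi_o$ be the decomposition into even and odd parts about $\frac{\omega_k}2$. Then $\psi_-=c(\psi_e-\psi_o)$, where $c$ is real in the first case and unimodular in the second. So $\chi$ is a combination of $\psi_e\overline{\psi_o}$ and its conjugate. These are $O(|z-\frac{\omega_k}2|)$, because the two local exponents add up to $1$.

Now integrate $\chi^2$ over $E_\tau$ minus the discs of radius $\delta$ about the half periods, and take the constant term as $\delta\to0$. The functions $\psi_\pm^2$ and $\psi_+\psi_-$ have no residues. So we may apply Stokes' theorem on a period parallelogram to each term of $\chi^2$. The small circles contribute only non-zero powers of $\delta$.

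Since $e^{2p_1}\ne1$, the function $\psi_\pm^2$ has a primitive with the same multipliers. Hence the terms $\psi_+^2\overline{\psi_-^2}$ and $|\psi_\pm^2|^2$ contribute nothing. The remaining term is $\pm\frac12|\psi_+\psi_-|^2$. The periods of $\psi_+\psi_-\,dz$ are $-wp_j'$, where $w=\psi_-\partial_z\psi_+-\psi_+\partial_z\psi_-$; this is seen by differentiating \eqref{ode} in $E$. Riemann's bilinear relation now gives
\[
\int_{E_\tau}\chi^2=\pm\tfrac12|w|^2\im(\overline{p_1'}\,p_2')=\tfrac12|w|^2J .
\]

Finally, $\chi/|w|$ is a Hermitian form of determinant $-\frac14$ in the fundamental system normalized at a fixed regular point. So its $L^2$ norm on a small disc is bounded below, locally uniformly in $(\tau,E)$.
\end{proof}

\section{The order of the marked points}

The zeros of $x^2-4$ accumulate at $+\infty$, and those of $y^2-4$ at $-\infty$. So $\phi$ maps $\R$ onto $\R$. The marked points form an increasing sequence $(\lambda_j)_{j\in\Z}$ that depends continuously on $b$. Put
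\[
t_j=\ord_{\lambda_j}G\in\{-1,0,1\}.
\]
By Lemma \ref{marked} and Hurwitz's theorem, $t_j$ does not depend on $b$. We call $j$ a \emph{descent}, \emph{flat} or an \emph{ascent} if $t_j=-1$, $0$ or $1$. Let
\[
j_-=\max\{0,\ \mu_2-\mu_0,\ \mu_1-\mu_3\}.
\]

\begin{proposition}\label{word}
The numbering can be chosen so that $Y(\lambda_j)=(-1)^{j+1}$ and
\begin{equation}\label{tj}
t_j=\begin{cases}-1,&j<\mu-\mu',\\ 0,&|j-\mu|<\mu',\\ 1,&j>\mu+\mu',\end{cases}
\qquad(\mu,\mu')=\begin{cases}(\mu_0,\mu_2),&j\text{ even},\\(\mu_3,\mu_1),&j\text{ odd}.\end{cases}
\end{equation}
Here $j\not\equiv\mu+\mu'\pmod2$. If $j>j_-$ is a descent, then $(x+y)(\lambda_j)\to0$ as $b\to\infty$.
\end{proposition}

\begin{proof}
Let $b\to\infty$. Write $E=E_\infty+\pi^2\kappa^2$, where $E_\infty=-\frac{\pi^2}3\sum l_k(l_k+1)$. Let $B_n$ be the set of $E$ with $|\kappa-n|<\frac14$.

\emph{Step 1: the limit of $x$.} On the line $\im z=b/4$ we have $q\to E_\infty$ uniformly. So $x=2\cos\pi\kappa+o(e^{\pi|\im\kappa|})$ uniformly in $E$. For large $b$, the function $x^2-4$ has one zero $E^0$ in $B_0$, two zeros in each $B_n$ with $n\ge1$, and no others.

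\emph{Step 2: the limit of $y$.} Put
\[
q_{l,l'}(z)=\frac{\pi^2l(l+1)}{\sin^2\pi z}+\frac{\pi^2l'(l'+1)}{\cos^2\pi z}.
\]
On one period of the line $\re z=\frac14$, the function $q-E_\infty$ equals $q_{l_0,l_1}(z)+q_{l_2,l_3}(z-\frac\tau2)$ up to an error that is $o(1)$ in $L^1$. These two potentials decay exponentially, and their centers are $b/2$ apart. For $\re\kappa>0$, the transfer matrices divided by $e^{\pi\kappa\cdot\text{length}}$ are uniformly bounded, and the free one tends to the projection onto $e^{-i\pi\kappa z}$. So $e^{-\pi b\kappa}\Delta_2$ tends to the product of the factors by which the two potentials multiply the amplitude of $e^{-i\pi\kappa z}$.

The Darboux operator $\partial_z-\pi l\cot\pi z+\pi l'\tan\pi z$ leads from $q_{l-1,l'-1}$ to $q_{l,l'}$. It multiplies the amplitude factor by $\frac{\kappa-l-l'}{\kappa+l+l'}$. Since an index $-1$ can be replaced by $0$, induction gives
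\[
e^{-\pi b\kappa}\Delta_2\longrightarrow\prod_T\ \prod_{\substack{0<n<T\\ n\not\equiv T\ (2)}}\frac{\kappa-n}{\kappa+n}
\]
locally uniformly in $\re\kappa>0$. Here $T$ runs over the four numbers $|a_0\pm a_1|$, $|a_2\pm a_3|$. Let $c_n\in\{0,1,2\}$ be the order of the limit at $\kappa=n$. Then each of $y\pm2$ has $c_n$ zeros tending to $\kappa=n$, and no other zeros in a given compact part of $\re\kappa>0$.

\emph{Step 3: the limit of $Q$.} Fix a parity of $n$. Let $T\in\{|a_0\pm a_1|\}$ and $T'\in\{|a_2\pm a_3|\}$ have the other parity. The two factors in (K2) with $x=2(-1)^n$ have degrees $\frac12|T\pm T'|$. So $\{T,T'\}=\{|\mu\pm\mu'|\}$ in the notation of \eqref{tj}.

In the basis $p=(\wp-e_3)^m$, the matrix of $H$ is tridiagonal; see \cite[Sections 2--3]{CKLT}. It becomes triangular as $e_2-e_3\to0$, with diagonal entries corresponding to $\kappa=\gamma_2+\gamma_3+2m$. For the factor of degree $\frac12(T+T')$ these values are $1-T',3-T',\dots,T-1$. Hence this factor has two roots in $B_n$ whenever $c_n=2$. For even $n$ it also has the root $E^0$.

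\emph{Step 4: the marked points.} For $n\ge1$, \eqref{pell} and Lemma \ref{marked} leave the following possibilities in $B_n$.
\begin{itemize}
\item If $c_n=0$, there is one marked point, an ascent.
\item If $c_n=1$, the simple zeros of $y\pm2$ are roots. There is one marked point, and it is flat.
\item If $c_n=2$ and $\mu>\mu'$, there is one marked point, a descent.
\item If $c_n=2$ and $\mu<\mu'$, there are three: flat, descent, flat. The order is forced because the values $Y=\pm1$ alternate.
\end{itemize}
In all cases $Y=(-1)^{n+1}$ at the first and last marked points in $B_n$.

To the left of $\kappa=\frac12$, every marked point is a descent, except for $E^0$ when it has type $2$. In that case no marked point lies between $E^0$ and $\kappa=\frac12$. Otherwise, by alternation, a zero $\lambda$ of $D_2$ with $y=-2$ would lie there. Near it $f_3=\frac14(2-x)+O((E-\lambda)^2)$ is positive and increasing, by Step 1. But Lemma \ref{trans}(ii) and $Y'/Y=2i\phi'$ give $f_3'/f_3<0$ at $\lambda$.

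Call the single marked point in $B_n$, $n>j_-$, by the name $\lambda_n$. Then \eqref{tj} follows from the list above. If $j>j_-$ is a descent, then $y(\lambda_j)=-2(-1)^j$ and $x(\lambda_j)\to2(-1)^j$.
\end{proof}

Call $j$ a \emph{notch} if $(t_j,t_{j+1})=(-1,1)$. The following facts are read off from \eqref{tj}.
\begin{itemize}
\item[(P1)] $t_{j-1}\le t_{j+1}$ for all $j$, and there are $\mu_1+\mu_2$ flat indices.
\item[(P2)] The index $j_-$ is a descent. It is followed by exactly $L$ descents. It is preceded by exactly $j_-$ flat indices and by no ascent.
\item[(P3)] There are $r=\max\{0,L+1-\mu_*\}$ notches, and they form a progression of step $2$. Apart from this alternating block, all descents precede all ascents.
\end{itemize}
Let $j_+$ be the ascent that is preceded by exactly $L$ ascents. The substitution $(b,E,l_1,l_2)\mapsto(1/b,-b^2E,l_2,l_1)$ exchanges $\Delta_1$ and $\Delta_2$. It reverses the order of the marked points and exchanges ascents with descents. So Proposition \ref{word} also gives:
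\begin{itemize}
\item[(P4)] If $j<j_+$ is an ascent, then $(x+y)(\lambda_j)\to0$ as $b\to0$.
\end{itemize}

Define integers $n_j$ by $n_{j_-}=0$ and $n_j-n_{j-1}=t_j$. By (P2) and (P3), this sequence is non-increasing until it reaches its minimum $-M$. If $r\ge2$, it then alternates between $-M$ and $1-M$. After that it is non-decreasing. If $r\ge1$, the minimum is attained exactly at the notches. Also,
\begin{equation}\label{active}
\{j:n_j\le0\}=\{j:j_-\le j<j_+\}\qquad\text{if }M\ge1 .
\end{equation}

\section{Counting the roots by levels}

Let $I_j=(\lambda_j,\lambda_{j+1})$ and $\theta_j=\phi-\phi(\lambda_j)$, so that $\theta_j$ runs over $(0,\frac\pi2)$ on $I_j$. On $I_j$ we have $R=i\cot\theta_j$ for even $j$ and $R=-i\tan\theta_j$ for odd $j$. In $\C^+$ consider the harmonic functions
\[
u=-\tfrac1\pi\arg G,\qquad h_0=u-\tfrac1\pi\arg R,\qquad h_3=u+\tfrac1\pi\arg R,
\]
where $|\arg R|<\frac\pi2$. Thus $h_i$ is a branch of $-\frac1\pi\arg f_i$.

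For even $j\ll0$ we have $x>2$ and $R^2<0$ on $I_j$, so $f_0>0$ there. For such $j$, (P2) shows that $n_j=-j$ is even. Hence we can choose the branch of $u$ so that
\[
u=n_j+\tfrac12\quad\text{and}\quad\{h_0,h_3\}=\{n_j,n_j+1\}\quad\text{on every }I_j .
\]
The larger of the two is $h_3$ for even $j$ and $h_0$ for odd $j$. Hadamard's factorization gives
\[
u=\frac12-L+\frac1\pi\sum_{t_j=1}\big(\pi-\arg(E-\lambda_j)\big)+\frac1\pi\sum_{t_j=-1}\arg(E-\lambda_j).
\]
Both sums have infinitely many terms, all non-negative. So $u\to+\infty$ as $E\to\infty$ in $\C^+$, locally uniformly in $b$. On bounded sets our harmonic functions are bounded, so the marked points can be ignored in the maximum principle.

Extend $h_i$ by $h_i(\bar E)=h_i(E)$. At a point where $0<f_i<\infty$, the number $h_i$ is an even integer, which we call the \emph{level}. By Lemma \ref{marked}(ii), every root of type $0$ or $3$ has a level. So does every zero of $Y$, and there $h_0=h_3=u$.

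A \emph{segment} of type $i$ is a maximal real interval on which $0<f_i<\infty$. We write $F$ for $f_i$ on it. Each $I_j$ lies in exactly one segment, and on $I_j$
\begin{equation}\label{F}
F=|G|\cot\theta_j\quad(n_j\text{ even}),\qquad F=|G|\tan\theta_j\quad(n_j\text{ odd}).
\end{equation}
A segment is \emph{passing} if it joins a zero and a pole of $f_i$. It is a \emph{cup} if it joins two poles, and a \emph{cap} if it joins two zeros. By \eqref{F} and (P1), the cups and caps are the following intervals $(\lambda_{j-1},\lambda_{j+1})$, whose \emph{center} is $\lambda_j$:
\begin{align*}
\text{cups:}&\quad n_j\text{ odd},\quad t_j=-1,\quad t_{j+1}\le0;\\
\text{caps:}&\quad n_{j-1}\text{ odd},\quad t_j=1,\quad t_{j-1}\ge0 .
\end{align*}
At the center of a cup $F=|x+y|/4$, and at the center of a cap $F=4/|x+y|$.

Let $s$ be even. If the set $\{j:n_j<s\}$ is not empty, there are two possibilities. Either it consists of two or more consecutive integers, and we call $s$ \emph{regular}. Or it consists of the $r$ notches, and we call $s$ \emph{exceptional}. Each regular level has one cup and one cap, and the other levels have none.

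An exceptional level exists if and only if $r\ge1$ and $M$ is odd, and it is then $s=1-M\le0$. By \eqref{Lmu} this is exactly the case \eqref{rhonu}, and then $r=\nu-\rho$. In all cases there are $\rho$ regular levels $s\le0$, and there are $\nu$ descents $j>j_-$ with $n_j$ odd.

\begin{lemma}\label{count}
Fix $i\in\{0,3\}$ and an even $s$. The number of solutions of $f_i=1$ of level $s$, with multiplicities, exceeds the number of passing segments of type $i$ and level $s$ by the number of sign changes of $h_i-s$ on $\R$.

This excess is $2$ if $s$ is regular. If $s$ is exceptional, it is $2r$ for one value of $i$ and $0$ for the other. Otherwise it is $0$.
\end{lemma}

\begin{proof}
The set $Z=\{0<f_i<\infty,\ h_i=s\}$ is bounded, and it is open and closed in $f_i^{-1}((0,\infty))$. So the number of solutions of $f_i=v$ in $Z$ does not depend on $v>0$. Letting $v\to0$ and $v\to\infty$, we see that twice this number counts the ends of $Z$ at zeros and poles of $f_i$.

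Each segment in $Z$ gives two ends. Each jump of $h_i$ between $s-1$ and $s+1$ gives two conjugate ends. There are no others, because the zeros and poles are real and at most double. Finally, $h_i-s$ changes sign across a segment in $Z$ exactly when the segment is not passing. This proves the first assertion. The second follows from the boundary values of $h_0$ and $h_3$.
\end{proof}

\begin{proposition}\label{levels}
All zeros of $Y$ have level at least $2$. There are $\mu_0+\mu_3-2\nu-2\rho$ passing segments. Each passing segment of positive level contains exactly one root of type $0$ or $3$. This root is simple, and there are no other roots of positive level.
\end{proposition}

\begin{proof}
Every passing segment contains a solution of $F=1$. A zero of $Y$ and its conjugate give two further solutions, for both $f_0$ and $f_3$. So the level of a zero of $Y$ is regular.

Let $s\le0$ be regular. The center $\lambda_j$ of its cup has $j>j_-$. By Proposition \ref{word}, $F(\lambda_j)<1$ for large $b$. Then the cup contains two solutions, which exhaust the excess, and $Y$ has no zero of level $s$. The number of such zeros does not depend on $b$, since they can reach neither $\R$ nor $\infty$. This proves the first assertion.

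To the left of $\lambda_{j_-}$ there are no caps, and the segment ends at which $F=0$ correspond to the flat indices. So there are $j_-$ passing segments there. To the right of $\lambda_{j_-}$ we count the segment ends at which $F=\infty$. There is one at $\lambda_{j_-}$, one for each flat index, and two for each of the $L-\nu$ descents with $n_j$ even. The $\rho$ cups use $2\rho$ of these ends. So the total number of passing segments is
\[
\mu_1+\mu_2+1+2(L-\nu)-2\rho=\mu_0+\mu_3-2\nu-2\rho .
\]
The total excess on the levels $s\le0$ is $4\rho+2(\nu-\rho)=2\nu+2\rho$, and it consists of roots. This accounts for all $\mu_0+\mu_3$ roots of types $0$ and $3$.
\end{proof}

\begin{lemma}\label{nonreal}
All non-real roots of $Q$ are simple.
\end{lemma}

\begin{proof}
On a regular level each type has at most two non-real roots, and they are conjugate. So let $s$ be exceptional. Let $h$ be the one of $h_0,h_3$ that equals $s-1$ on the notch intervals, and let $\tilde h$ be the other. Then $\tilde h\ge s$ on $\R$, so $\tilde h>s$ in $\C^+$.

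A multiple root $E_0\in\C^+$ of level $s$ would be a critical point of $h$. At $E_0$ there are then two sectors of $\{h<s\}$, separated by sectors of $\{h>s\}$. By the maximum principle they lie in different components of $\{h<s\}$, and each of these components reaches a notch interval. So there is a component $U$ of $\{h>s\}$ enclosed between them.

Between notches the boundary value of $h$ is $s+1$. Hence $s<h<s+1$ in $U$, and $Y$ has no zero in $U$. The boundary of $U$ contains a real interval, where $h=s+1>\tilde h$. On $\partial U\cap\C^+$ we have $h=s<\tilde h$. In $\C^+$, the equality $h=\tilde h$ means that $Y$ is real. So the set $\{Y\in\R\}$ meets $U$ but not $\partial U\cap\C^+$.

Since $|Y|=1$ on $\R$, the minimum of $|Y|$ over $\overline U\cap\{Y\in\R\}$ is attained in $U$, and it is positive. This contradicts the open mapping theorem.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}

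If $M=0$, then $\nu=\rho=0$. All roots are then real and simple by Lemma \ref{marked} and Proposition \ref{levels}, and both theorems hold. So let $M\ge1$, and put
\[
I=(\lambda_{j_-},\lambda_{j_+}),\qquad \Omega=\{E\in\C^+:u(E)<\tfrac54\}.
\]
By \eqref{active}, $u\le\frac12$ on $I$ and $u\ge\frac32$ on $\R\setminus\bar I$. By the maximum principle, $\Omega$ is a bounded simply connected domain that borders on all of $I$, and $\overline\Omega\cap\R=\bar I$. The same holds with $\frac43$ in place of $\frac54$. By Proposition \ref{levels}, $Y$ has no zeros in these domains. So $\phi=\frac1{2i}\log Y$ extends holomorphically from $\bar I$ to a neighborhood of $\overline\Omega$, and $\im\phi>0$ in $\Omega$. Set
\[
\Gamma_j=\{E\in\Omega:\re\theta_j=0\},\qquad \Sigma_j=\{E\in\Omega:0\le\re\theta_j\le\tfrac\pi2\}.
\]
Let $u_j=\frac12(n_{j-1}+n_j+1)$ be the limit of $u$ at $\lambda_j$ in the vertical direction. Note that $u_{j_\pm}=1$.

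\begin{lemma}\label{descend}
Let $j_-\le j\le j_+$, and let $s\le1$ be an integer. If $E_1\in\Gamma_j$ and $u(E_1)<s$, then $u_j<s$, and a path in $\Gamma_j\cap\{u<s\}$ leads from $E_1$ to $\lambda_j$.
\end{lemma}

\begin{proof}
Follow $\Gamma_j$ from $E_1$ so that $\im\phi$ decreases, choosing any such branch at a critical point of $\phi$. Along this path $Y$ is real, $|Y|$ increases, and $u=h_0=h_3$. If $u$ is an integer at a point of the path, then $f_0$ is real there. Lemma \ref{trans}(ii) then says that $u$ has negative derivative along the path. So $u$ cannot rise to $s$.

Hence the path stays in $\Omega$ until $\im\phi=0$. It ends at $\lambda_j$ perpendicularly, so $u_j\le s$. If $u_j=s$, then $t_j\ne0$, and one of $f_0,f_3$ is finite and non-zero at $\lambda_j$. Lemma \ref{trans}(ii) gives the same contradiction at this endpoint.
\end{proof}

For $j_-\le j<j_+$ define, on $I_j$,
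\[
X_j=|G|\,(\sin\theta_j)^{-t_j}(\cos\theta_j)^{-t_{j+1}} .
\]
This function extends holomorphically, without zeros, to $\Omega$ and to a neighborhood of $\bar I_j$. It is not constant, since the sequence $(t_j)$ is not $2$-periodic. Near $\lambda_j$ we have
\begin{equation}\label{glue}
X_j=X_{j-1}(\cos\theta_j)^{t_{j-1}-t_{j+1}} .
\end{equation}
So the $X_j$ fit together into a positive $C^1$ function $X$ on $I$, which depends continuously on $b$.

\begin{lemma}\label{mono}
$X'<0$ on $I$.
\end{lemma}

\begin{proof}
On $\Sigma_j$ let
\[
V_j=-\tfrac1\pi\arg X_j=u-n_j-\tfrac12+\tfrac{t_j}\pi\arg\sin\theta_j+\tfrac{t_{j+1}}\pi\arg\cos\theta_j ,
\]
where $\arg\sin\theta_j\in[0,\frac\pi2]$ and $\arg\cos\theta_j\in[-\frac\pi2,0]$. Then $V_j=u-u_j$ on $\Gamma_j$ and $V_j=u-u_{j+1}$ on $\Gamma_{j+1}$. So the $V_j$ define a continuous function $V$ on the union of the $\Sigma_j$, $j_-\le j<j_+$.

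By \eqref{glue}, $V_j-V_{j-1}=\frac1\pi(t_{j+1}-t_{j-1})\arg\cos\theta_j$ near $\Gamma_j$. By (P1), $V=\min\{V_{j-1},V_j\}$ there. Hence $V$ is superharmonic.

We check its boundary values. On each $I_j$ we have $V=0$. On $\Gamma_{j_\pm}$ we have $V=u-1\ge0$ by Lemma \ref{descend}. Where $u=\frac54$ we have $V\ge\frac14$, because $n_j\le0$, and $n_j\le-1$ at a notch. Thus $V\ge0$.

So $\arg X_j\le0$ in an upper half-neighborhood of each point of $\bar I_j\cap I$. As $X_j$ is not constant, $X_j'<0$ at these points.
\end{proof}

By \eqref{F} and Lemma \ref{mono}, $F'<0$ on each $I_j\subset I$ with $n_j$ even. Also $F'=X'<0$ at each marked point of $I$ that lies inside a segment. If $I_j\subset I$ and $n_j$ is odd, then
\begin{equation}\label{Fodd}
F=X\,\frac{\sin^\alpha\theta_j}{\cos^\beta\theta_j}\quad\text{on }I_j,\qquad \alpha=1+t_j,\quad\beta=1-t_{j+1}.
\end{equation}
For a notch this is $F=X$. The next lemma controls the remaining intervals.

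\begin{lemma}\label{cross}
Let $I_j\subset I$ with $n_j$ odd. If $F(E_0)=1$ and $F'(E_0)\le0$ for some $E_0\in I_j$, then
\begin{equation}\label{crossing}
X(\lambda_j)>1>X(\lambda_{j+1}).
\end{equation}
\end{lemma}

\begin{proof}
Put $g=X_j\sin^\alpha\theta_j=F\cos^\beta\theta_j$. Then $g(E_0)\le1$ and $g'(E_0)\le0$. We claim that if $g'(E_1)>0$ for some $E_1\in I_j$, then $g'>0$ on $(\lambda_j,E_1)$.

Consider $v=-\frac1\pi\arg g=V_j-\frac\alpha\pi\arg\sin\theta_j$ on $\Sigma_j$. It vanishes on $I_j$, and $v=V\ge0$ on $\Gamma_{j+1}$. It is positive where $u=\frac54$, because $n_j\le-1$. On $\Gamma_j$ it equals $u-(n_j+1)$.

If $g'(E_1)>0$, then $v<0$ just above $E_1$. By the minimum principle, this component of $\Sigma_j\cap\{v<0\}$ contains a point of $\Gamma_j$. By Lemma \ref{descend} with $s=n_j+1$, it contains a simple arc from $E_1$ to $\lambda_j$. This arc and $[\lambda_j,E_1]$ bound a Jordan domain. The domain lies in $\Sigma_j$, by the maximum principle for $u$ and $\re\theta_j$. Hence $v<0$ in it, which proves the claim.

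It follows that $g'\le0$ on $[E_0,\lambda_{j+1})$. Since $g$ is analytic and not constant, $X(\lambda_{j+1})=g(\lambda_{j+1})<1$.

For the other inequality take $\tilde g=X_j/\cos^\beta\theta_j=F/\sin^\alpha\theta_j$. Then $\tilde g(E_0)\ge1$ and $\tilde g'(E_0)\le0$. The function $-\frac1\pi\arg\tilde g$ equals $V$ on $\Gamma_j$ and $u-(n_j+1)$ on $\Gamma_{j+1}$, and it is positive where $u=\frac54$. The same argument with the two sides exchanged gives $\tilde g'\le0$ on $(\lambda_j,E_0]$. So $X(\lambda_j)=\tilde g(\lambda_j)>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $E_0$ be a root of multiplicity $m\ge2$. By Lemma \ref{marked}, Proposition \ref{levels} and Lemma \ref{nonreal}, it is real, of type $i\in\{0,3\}$, and of level at most $0$. So $E_0\in I$, $F(E_0)=1$ and $F'(E_0)=0$. Hence $E_0\in I_j$, where $n_j$ is odd and $j$ is not a notch. By Lemma \ref{cross}, \eqref{crossing} holds.

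Since $X$ is decreasing, \eqref{crossing} holds for at most one $j$. So all multiple roots lie in the same segment. Its level is regular, so by Lemma \ref{count} it contains at most three roots, counted with multiplicity. Thus $E_0$ is the only multiple root, and $m\le3$.

As $f_i'(E_0)=0$, Lemma \ref{trans}(i) gives $\partial_\tau f_i\ne0$ at $(ib,E_0)$. So for complex $\tau$ near $ib$, the equation $f_i=1$ has $m$ solutions
\[
E_0+c\,(\tau-ib)^{1/m}(1+o(1)),\qquad c\ne0 .
\]
By \eqref{xy} and (K1), these are the $m$ roots of $Q(\cdot|\tau)$ near $E_0$. Hence $\Disc$ vanishes to order $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Call a cup or cap \emph{occupied} if it contains a root; it then contains exactly two. Let $o(b)$ be the number of occupied cups and caps, and let $\delta(b)$ be the number of passing segments with three roots. All of these lie in $I$. By Proposition \ref{levels},
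\begin{equation}\label{Nb}
N(b)=\nu+\rho-o(b)-\delta(b).
\end{equation}

On a passing segment with three roots, $F'$ is not everywhere negative. So the segment contains some $I_j$ with $n_j$ odd and $j$ not a notch. Since it is neither a cup nor a cap, $\alpha,\beta>0$ in \eqref{Fodd}. Thus the segment is $I_j$ itself. One of its roots has $F'\le0$, so \eqref{crossing} holds. In particular $\delta(b)\le1$.

If $\rho=0$, then $M=1$ and every $I_j\subset I$ with $n_j$ odd is a notch interval. So the roots are distinct and $N(b)=\nu$ for all $b$.

Let $\rho\ge1$. Then $I$ contains $\rho$ cups followed by $\rho$ caps. The first and the last $I_j\subset I$ with $n_j$ odd lie in the first cup and in the last cap. We have $F\ge X$ on cups and $F\le X$ on caps, with equality at the centers. Therefore:
\begin{itemize}
\item[$(*)$] A cup is occupied if $X<1$ at its center, and it is not occupied if $X>1$ on it. A cap is occupied if $X>1$ at its center, and it is not occupied if $X<1$ on it.
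\end{itemize}
For large $b$, Proposition \ref{word} gives $X<1$ at the center of the first cup. Then all cups and no caps are occupied. For small $b$, (P4) shows in the same way that all caps and no cups are occupied.

In the coordinates $(b,\phi)$ the segments do not move, and Lemma \ref{trans}(i) gives
\[
\frac{\partial\log F}{\partial b}\Big|_{\phi}=-\frac1{4\phi'}<0 .
\]
So the minimum of $F$ on a cup and the maximum of $F$ on a cap decrease strictly with $b$. Each of them equals $1$ for exactly one value of $b$, and the segment then contains a double root. Denote these values by $b_1,\dots,b_{2\rho}$, taking the segments from left to right.

At $b=b_n$, \eqref{crossing} holds for an interval $I_j$ in the $n$-th of these segments. By $(*)$ and Lemma \ref{mono}, it follows that $b_1>\dots>b_{2\rho}$. Put $b_0=\infty$ and $b_{2\rho+1}=0$. Then $o(b)=|\rho-n|$ on $(b_{n+1},b_n)$.

For $b$ near $b_n$, \eqref{crossing} still holds for the same $j$, so $\delta(b)=0$. If $\delta(b)=1$, then $(*)$ shows that neither the first cup nor the last cap is occupied, so $b_{2\rho}<b<b_1$. Finally, a multiple root occurs only if $b$ is one of the $b_n$ or $\delta(b)=1$. All assertions now follow from \eqref{Nb}.
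\end{proof}

\begin{remark}\label{rem}
Let $\mathbf l=(3,0,0,1)$, so that $\nu=\rho=1$. Since $l_1=l_2$, the symmetry $b\mapsto1/b$ gives $b_2<1<b_1$. At $\tau=i$, the factors in (K2) are $E(E^2-16e_1^2)$, $E^2+20e_1^2$ and two linear ones. Hence $N(b)=1=N_1-1$ for $b$ near $1$. So the alternative in Theorem \ref{thm3}(3) cannot be removed.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

The ratio $\frac{e_3-e_2}{e_1-e_2}$ maps $i\R_{>0}$ bijectively onto $(0,1)$, so $\tau$ is well defined. Write $\wp=c(3w-2)$. Then
\[
\Big(\frac{dw}{dz}\Big)^2=12c\,w(w-3)(w+1),\qquad q=c\Big(36w-46+\frac{24}{w+1}-\frac{54}w\Big).
\]
Take $(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=(-3,0,-1,-2)$ in (K2). The corresponding space has the basis $v_m=w^{m-1}(w+1)^{-1/2}$, $0\le m\le3$. Differentiation gives $H=c(29-12\mathcal L)$ on this space, where
\[
\mathcal Lv_m=(m-3)(m+\tfrac12)v_{m+1}+m(7-2m)v_m-3m(m-\tfrac52)v_{m-1}.
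\]
The matrix of $\mathcal L$ is tridiagonal with diagonal $0,5,6,3$. The products of opposite off-diagonal entries are $-\frac{27}4$, $-9$ and $\frac{45}4$. So the leading principal minors of $\lambda-\mathcal L$ are
\[
\lambda,\qquad\lambda^2-5\lambda+\tfrac{27}4,\qquad\lambda^3-11\lambda^2+\tfrac{183}4\lambda-\tfrac{81}2,
\]
and
\[
\det(\lambda-\mathcal L)=\lambda^4-14\lambda^3+\tfrac{135}2\lambda^2-\tfrac{243}2\lambda+\tfrac{729}{16}=(\lambda-\tfrac92)^3(\lambda-\tfrac12).
\]
Substituting $E=c(29-12\lambda)$ gives the factor $(E+25c)^3(E-23c)$ of $Q$. By Theorem \ref{thm1}, $\Disc$ has a zero of order exactly $2$ at $\tau$. \qed

\end{document}
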